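\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\co}{\mathcal O}
\newcommand{\cf}{\mathcal F}
\newcommand{\dc}{\mathbb C}
\newcommand{\dr}{\mathbb R}

\title{Non-separable commutative subalgebras of partial differential operators of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any three finite-gap potentials $u_1(x_1)$, $u_2(x_2)$, $u_0(-x_1-x_2)$ generate the coefficients of an elliptic commutative ring of rank one of scalar partial differential operators in two variables. This gives algebraically integrable quantum systems that involve theta functions of arbitrary genus and do not reduce to products of one-dimensional systems. Their coefficients can be real, smooth and doubly periodic, and they are deformed isospectrally by three independent KdV hierarchies. In $n$ variables we couple $n+1$ potentials, with ellipticity lost for $n>2$. These results follow from a general theorem on the restriction of an algebraically integrable Schr\"odinger operator, at fixed energy, to a null hyperplane. We also prove that four curves of genus at least two cannot be coupled in the plane by a product eigenfunction.
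\end{abstract}

\section{Introduction}

\subsection{}

This paper is about commutative rings of scalar partial differential operators (PDOs) with constant principal symbols. The ground field $k$ has characteristic zero.

Such a ring has \emph{rank one} if its generic common eigenspace is a line. A quantum system contained in a ring of rank one is called algebraically integrable \cite{BEG}. In one variable these rings are abundant. By Burchnall--Chaundy \cite{BC} and Krichever \cite{Kr}, every pointed curve gives a family of them, parametrised by an open part of its Jacobian, with coefficients expressed in theta functions. The search for an analogue in several variables goes back to \cite{Kr}. Its history is told in \cite{KP,KOZ}, and it motivates the study of spectral surfaces by Kurke and Zheglov \cite{KZ}, who stress how few examples are known.

Apart from systems with separated variables, the published scalar examples known to us have rational, trigonometric or elliptic coefficients with poles. They are the Calogero--Moser systems and their relatives \cite{CV,CFV,CEO,EFMV} (see the survey \cite{Ch}), and Darboux transforms of operators with constant coefficients \cite{BK}. Theta functions of higher genus have been reached by allowing matrix coefficients \cite{Na,Mi}, and Godeaux surfaces by allowing operators of infinite order \cite{KuZ}. There is also a negative result of Feldman, Kn\"orrer and Trubowitz \cite{FKT}: a planar Schr\"odinger operator with a regular real periodic potential and an algebraic Bloch variety separates variables. All this suggests that finite-gap theory has no essentially multidimensional scalar version.

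\subsection{}

We show that it has one. Take any three finite-gap operators $\partial^2-u_i$, $i=0,1,2$, with spectral curves $\Gamma_i:\mu_i^2=F_i(E_i)$ and Baker--Akhiezer functions $\psi_i$. Take a constant $c$ and non-zero constants $w_i$ with $w_0+w_1+w_2=0$. We prove (theorem \ref{coupling}) that
$$
\psi_0(-x_1-x_2)\,\psi_1(x_1)\,\psi_2(x_2),
$$
considered on the surface
$$
X=\{w_0E_0+w_1E_1+w_2E_2=c\}\subset\Gamma_0\times\Gamma_1\times\Gamma_2,
$$
is the common eigenfunction of a commutative ring of scalar PDOs of rank one with field of fractions $k(X)$. This ring is elliptic: it contains two operators with coprime constant symbols, as required in \cite{KOZ,KZ}.

If the curves are smooth of genus at least two, then $X$ is of general type and is not birational to a product. Hence no change of variables or Darboux transformation turns the ring into a tensor product. The ring moves in an isospectral family whose dimension is the sum of the three genera. Its coefficients can be real-analytic functions on a real torus (example \ref{smooth}), so the phenomenon excluded in \cite{FKT} does occur for scalar operators of higher order. Example \ref{five} contains an explicit operator of order five.

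The mechanism is as follows. Put $E_i=\kappa_i^2$. At infinity the product behaves like $e^{\xi_1x_1+\xi_2x_2}$ with $\xi_a=\kappa_a-\kappa_0$. Since $\sum w_i=0$, the equation of $X$ is \emph{linear} in $\kappa_0$ for given $\xi$:
\begin{equation}\label{kappa}
\kappa_0=\frac{c-w_1\xi_1^2-w_2\xi_2^2}{2(w_1\xi_1+w_2\xi_2)}.
\end{equation}
So each momentum carries exactly one eigenfunction. What has to be proved is that enough functions on $X$ are eigenvalues of differential operators. We prove this by a dimension count in a general setting (theorem \ref{null}). An algebraically integrable Schr\"odinger operator in $n+1$ variables, an energy, and a null hyperplane satisfying a regularity condition give a ring of rank one in $n$ variables.

In the opposite direction, theorem \ref{bound} shows that three is the largest number of curves of genus at least two that can be coupled in the plane by a product eigenfunction. It also shows that for three curves a quadratic relation is forced to leading order. We do not classify all rings of rank one.

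The idea of working at a single energy is due to Dubrovin, Krichever and Novikov \cite{DKN}. On a characteristic line their two-point function becomes a one-point Baker--Akhiezer function, and theorem \ref{null} may be viewed as a higher-dimensional relative of this fact. Null directions also appear in the isotropic reduction of \cite{CFV}; that operation assumes invariance under a null translation and produces another Schr\"odinger operator. We use pseudo-differential operators and their two-step leading terms in the manner of Parshin \cite{Pa} and Zheglov \cite{Zh}. Lemma \ref{technical} borrows the exchange of variables from Wilson's bispectral involution \cite{Wi}.

\subsection{}

Section 2 fixes the terminology, recalls what we need about finite-gap operators, and describes division by a Schr\"odinger operator in light-cone coordinates.

Section 3 contains the three theorems: on null restriction, on coupling, and on the number of directions.

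Section 4 is devoted to examples.

\section{Preliminaries}

\subsection{Commutative rings of operators}

Let $D_n=k[[x_1,\dots,x_n]][\partial_1,\dots,\partial_n]$. For a subalgebra $B\subset D_n$ we denote by $B_{\le d}$ the operators of order at most $d$, and by $\gr B$ the algebra of principal symbols. We say that $B$ has \emph{constant symbols} if $\gr B\subset k[\xi_1,\dots,\xi_n]$.

\begin{defin}
Let $B\subset D_n$ be commutative with constant symbols. It is \emph{elliptic} if its symbols of positive degree have no common zero in $\bar k^n\setminus\{0\}$. Its \emph{rank} is the dimension over $\Quot B$ of $\cf\otimes_B\Quot B$, where $\cf=D_n/(x_1,\dots,x_n)D_n$.
\end{defin}

The dual of the last space is the space of formal common eigenfunctions at the generic point of $\Spec B$. So this is the rank of \cite{BEG}.

\begin{lemma}\label{rank}
Let $B\subset D_n$ be commutative with constant symbols, and let $\dim B_{\le d}\sim d^n/n!$. Then $B$ has rank one. If $B$ is elliptic, it is finitely generated. If it is elliptic and normal, it is a maximal commutative subring of $D_n$.
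\end{lemma}

\begin{proof}
Since $\gr\cf=k[\xi]$, the module $\cf$ is torsion free and $\dim\cf_{\le d}\sim d^n/n!$. Two elements of $\cf_{\le e}$ independent over $B$ would give $\dim\cf_{\le d+e}\ge2\dim B_{\le d}$ for all $d$. So the rank is one.

If $B$ is elliptic, then $k[\xi]$ is finite over a subalgebra generated by finitely many symbols. Hence $\gr B$ and $B$ are finitely generated. Let $Q$ commute with $B$. The symbol of any element of $B[Q]$ Poisson commutes with $n$ algebraically independent constant symbols, so it is constant (cf.\ \cite[Lemma 2.1]{KOZ}). Thus $B[Q]$ is finite over $B$ and embeds in $\cf$. It is a finite birational extension of $B$, and equals $B$ if $B$ is normal.
\end{proof}

We write the full symbol of an operator of order $d$ as $P(x,\xi)=p+P_1+P_2+\dots$, with $P_j$ homogeneous of degree $d-j$. For $\psi=e^{\kappa\cdot x+\varphi}$ the Leibniz rule gives
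\begin{equation}\label{leibniz}
\psi^{-1}P\psi=\sum_\gamma\frac1{\gamma!}\,(\partial_\xi^\gamma P)(x,\kappa)\;e^{-\varphi}\partial_x^\gamma e^{\varphi}.
\end{equation}

\subsection{Finite-gap operators}

For any $u$ the operator $L=\partial^2-u$ has the formal eigenfunction
$$
\psi_u(x,\kappa)=\exp\Big(\kappa x+\sum_{j\ge1}\kappa^{-j}\int_0^x\chi_j\,dx\Big),\qquad L\psi_u=\kappa^2\psi_u,
$$
where $\chi_1=u/2$ and $2\chi_{j+1}=-\chi_j'-\sum_{a+b=j}\chi_a\chi_b$. If $u^{(l)}$ is given \emph{weight} $l+2$, then $\chi_j$ is a differential polynomial in $u$ of weight $j+1$.

The potential $u\in k[[x]]$ is \emph{finite-gap} if $L$ commutes with an operator of odd order. We use the following classical facts \cite{BC,DMN,Kr}. The centraliser of $L$ is then $R=k[L,M]$, where $M$ is monic of order $2g+1$ and its coefficients are differential polynomials in $u$. One has $M^2=F(L)$ for a monic polynomial $F$ of degree $2g+1$ determined by $u$. The affine curve $\Gamma=\Spec R$ has the equation $\mu^2=F(E)$ and may be singular. Moreover,
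\begin{equation}\label{onedim}
\gr R=k[\xi^2,\xi^{2g+1}]\supset\xi^{2g}k[\xi],\qquad M\psi_u=\sqrt{F(\kappa^2)}\,\psi_u,
\end{equation}
where the root is the series $\kappa^{2g+1}+\dots\in k((\kappa^{-1}))$.

If $k=\dc$ and $\Gamma$ is smooth, the potentials with given $F$ are meromorphic on $\dc$. They are parametrised by the complement of the theta divisor in the Jacobian, on which the KdV flows are linear.

\subsection{Division by a Schr\"odinger operator}\label{division}

Let $n\ge2$. We write the variables of $D=D_{n+1}$ as $s,t,y=(y_1,\dots,y_{n-1})$, and the dual variables as $\sigma,\tau,\eta$. Put $\co=k[[s,t,y]]$ and
$$
L=\partial_s\partial_t+q_0(\partial_y)-U,
$$
where $U\in\co$ and $q_0$ is a non-degenerate quadratic form. Put
$$
S=k[\sigma,\tau,\eta]/(\sigma\tau+q_0(\eta)),\qquad S'=k[\tau,\eta]\subset S.
$$
The substitution $\tau=-q_0/\sigma$ embeds $S$ in $k[\sigma^{\pm1},\eta]$. The monomials not divisible by $\sigma\tau$ form a basis of $S$. Accordingly, we call an operator \emph{reduced} if none of its monomials contains both $\partial_s$ and $\partial_t$.

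Let $\Psi$ be the ring of series $T=\sum_{j\le j_0}a_j\partial_s^j$, $a_j\in\co[\partial_y]$, for which
$$
\ord T=\max_j\,(j+\ord a_j)
$$
is finite. Let $\deg T$ be the largest $j$ with $a_j\ne0$. Both $\ord$ and $\deg$ are additive on products. The word ``symbol'' refers to $\ord$. Commutators induce on symbols the Poisson bracket in $(s,y;\sigma,\eta)$, with $t$ as a parameter.

In the ring $\Psi[\partial_t]\supset D$ we have
$$
L=\partial_s(\partial_t+H),\qquad H=\partial_s^{-1}\big(q_0(\partial_y)-U\big).
$$
Here $\deg H=-1$, $\ord H=1$, and the symbol of $H$ is $q_0/\sigma$. Every $P\in D$ is congruent modulo the left ideal $\Psi[\partial_t]L$ to a unique element $\widehat P\in\Psi$.

\begin{lemma}\label{reduce}
i) Every $P\in D$ is congruent modulo $DL$ to a unique reduced operator $P'$. The operators $\widehat P$ and $P'$ have the same order and the same symbol in $\co\otimes S$. The operator $P'$ does not contain $\partial_s$ if and only if $\deg\widehat P\le0$.

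ii) If $P$ and $Q$ commute with $L$, then $\widehat{PQ}=\widehat P\widehat Q$ and
\begin{equation}\label{lax}
\partial_t(\widehat P)=[\widehat P,H].
\end{equation}
\end{lemma}

\begin{proof}
i) Replacing $a\partial^\gamma\partial_s\partial_t$ by $a\partial^\gamma(U-q_0(\partial_y))$ lowers the degree in $\partial_s,\partial_t$. So $P'$ exists, and $\widehat P=\widehat{P'}$.

The remainders $h_l$ of $\partial_t^l$ satisfy $h_0=1$ and $h_{l+1}=\partial_t(h_l)-h_lH$. Hence $h_l$ has order $l$ and symbol $(-q_0/\sigma)^l$, and $\deg h_l<0$ for $l>0$. As the reduced monomials are independent in $S$, the order and the symbol of $P'$ are those of $\widehat P$. This also gives uniqueness. The terms of $P'$ containing $\partial_s$ are exactly the terms of positive degree in $\widehat P$.

ii) Write $P=\widehat P+GL$. Then $PQ=\widehat PQ+GQL$ is congruent to $\widehat P\widehat Q$. Next, $L\widehat P=(P-LG)L$. So $[\partial_t+H,\widehat P]$ belongs both to $\Psi$ and to $\Psi[\partial_t]L$, and is zero.
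\end{proof}

\section{Theorems}

\subsection{Restriction to a null hyperplane}

\begin{theo}\label{null}
Let $n\ge2$. Let $A\subset D=D_{n+1}$ be a commutative algebra with constant symbols containing $L=q(\partial)-U(x)$, where $q$ is a non-degenerate quadratic form. Let $s\ne0$ be a linear function of $x$ such that the covector $v=ds$ satisfies $q(v)=0$. Assume that there is a homogeneous polynomial $f$ with
\begin{equation}\label{regular}
f(v)\ne0,\qquad f\cdot k[\xi]\subset\gr A.
\end{equation}
Put $B=\{P\in A+DL\mid[P,s]=0\}$.

Then restriction to $s=0$ embeds $B$ in $D_n$ as a commutative ring of rank one with constant symbols. The ring $B$ is isomorphic to a subring of the domain $A/(A\cap DL)$ with the same field of fractions. If $n=2$ and $A$ is elliptic, then $B$ is elliptic.
\end{theo}

\begin{proof}
Complete $s$ to linear coordinates $s,t,y$ in which $q=\sigma\tau+q_0(\eta)$. Then $v$ is the point $\sigma=1$, $\tau=\eta=0$. An operator commutes with $s$ if and only if it does not contain $\partial_s$.

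By lemma \ref{reduce}, the image $\widehat A\subset\Psi$ of $A$ is a commutative domain isomorphic to $A/(A\cap DL)$. If $P',Q'\in B$ are congruent modulo $DL$ to $P,Q\in A$, then $P'Q'\equiv P'Q\equiv PQ$. So $B$ is a ring, and lemma \ref{reduce} gives an isomorphism
\begin{equation}\label{degzero}
B\simeq\{T\in\widehat A\mid\deg T\le0\}
\end{equation}
preserving orders and symbols. We have to show that this subring is large.

We may assume that $f(v)=1$ and, multiplying $f$ by $\sigma$, that $f$ has degree $e>0$. By \eqref{regular} there are elements $T_0,T_1,\dots,T_{n-1}\in\widehat A$ with symbols $f\sigma,f\eta_1,\dots,f\eta_{n-1}$.

\smallskip
\emph{Step 1. The symbol $\theta$ of any $T\in\widehat A$ is constant.}
The symbols of the $T_m$ are $n$ algebraically independent functions of $\sigma,\eta$, and $\theta$ Poisson commutes with them. So $\theta$ does not depend on $s,y$. Then \eqref{lax} gives $\partial_t\theta=\{\theta,q_0/\sigma\}=0$. Thus, writing $\bar A=\gr\widehat A$, we have
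$$
fS\subset\bar A\subset S,\qquad\gr B\subset S'\cap\bar A.
$$
In particular, restriction to $s=0$ preserves orders and symbols on $B$, and is injective.

\smallskip
\emph{Step 2. If $T=a\,\partial_s^j+\dots\in\widehat A$ has degree $j$, then the principal symbol $\alpha$ of $a\in\co[\partial_y]$ is constant.}
In $k[\sigma^{\pm1},\eta]$ we have $f=\sigma^e+\ell(\eta)\sigma^{e-1}+\dots$ with $\ell$ linear. Hence, up to terms of lower degree,
$$
T_0=\partial_s^{e+1}+(\ell(\partial_y)+c_0)\partial_s^e,\qquad
T_m=(\partial_{y_m}+c_m)\partial_s^e\quad(m\ge1),
$$
with $c_0,c_m\in\co$. The coefficients of $\partial_s^{e+j}$ in $[T_m,T]=0$ and $[T_0,T]=0$ give
$$
[\partial_{y_m}+c_m,a]=0,\qquad(e+1)\partial_s(a)+[\ell(\partial_y)+c_0,a]=0.
$$
The first equation shows that $\alpha$ does not depend on $y$. The second then shows that it does not depend on $s$. Finally $\deg[T,H]<j$, so $\partial_t(a)=0$ by \eqref{lax}.

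\smallskip
\emph{Step 3. The dimension count.}
Filter $\widehat A_{\le d}$ lexicographically by the pair $(j,m)=(\deg T,\ord a)$. By Step 2 the quotient with index $(j,m)$ embeds in the space of forms of degree $m$ in $\eta$ \emph{over $k$}. It is zero unless $j+m\le d$. The monomials $\sigma^j\eta^\gamma$ with $j\ge1$ form a basis of $S/S'$. So \eqref{degzero} gives
$$
\dim\widehat A_{\le d}-\dim B_{\le d}\le\dim(S/S')_{\le d}.
$$
Orders are non-negative on $\widehat A$ by lemma \ref{reduce}, so $\dim\widehat A_{\le d}=\dim\bar A_{\le d}$. The inequality becomes
\begin{equation}\label{count}
\dim(S'/\gr B)_{\le d}\le\dim(S/\bar A)_{\le d}.
\end{equation}
The right side is at most $\dim(S/fS)_{\le d}=O(d^{n-1})$. Therefore $\dim B_{\le d}\sim d^n/n!$, and $B$ has rank one by lemma \ref{rank}.

The quotients with $j=0$ also have total dimension $O(d^{n-1})$. So $B$ contains an element $T\ne0$ of negative degree. Any element of $\widehat A$ times a high power of $T$ lies in $B$. Hence $\Quot B=\Quot\widehat A$.

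\smallskip
\emph{Step 4. Ellipticity.}
Let $n=2$. After rescaling $L$ and $t$ we have $q=\sigma\tau-\eta^2$. Put $\sigma=z_0^2$, $\eta=z_0z_1$, $\tau=z_1^2$. Then
$$
S_d=k[z_0,z_1]_{2d},\qquad S'_d=z_1^d\,k[z_0,z_1]_d,
$$
and $f$ is a binary form of degree $2e$ prime to $z_1$. The ideal $(z_1^d,f)$ contains all forms of degree at least $d+2e-1$. So
\begin{equation}\label{span}
S_d=S'_d+fS_{d-e}\qquad(d\ge2e).
\end{equation}
Let $C=S'\cap\bar A$. By \eqref{span} we have $S'_d/C_d\simeq S_d/\bar A_d$ for $d\ge2e$. Together with \eqref{count} this shows that $C/\gr B$ is finite dimensional. Thus $(\gr B)_d=C_d$ for $d\gg0$.

Since $A$ is elliptic, some homogeneous $g\in\gr A$ of positive degree vanishes at none of the finitely many zeros of $f$ on the conic $q=0$. Passing to a power, we take its degree $d$ large. By \eqref{span} we can write $g=z_1^dG+fh$ in $S$. Then $z_1^dG\in C_d$, and $G$ is prime to $f$. Choose a form $G'$ of degree $d-2e$ prime to $G$. Then $z_1^dfG'\in C_d$ as well. As polynomials in $\eta,\tau$ these two symbols are $G(\eta,\tau)$ and $(fG')(\eta,\tau)$. They are coprime, so $B$ is elliptic.
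\end{proof}

\begin{nt}\label{eigen}
If $\psi$ is a common eigenfunction of $A$ and $L\psi=0$, then $\psi|_{s=0}$ satisfies the eigenvalue equations of $B$, with the same eigenvalues. One may replace $L$ by $L-c$ for any constant $c$.
\end{nt}

\subsection{Coupling of finite-gap operators}

Let $n\ge2$, and let $u_0,\dots,u_n\in k[[x]]$ be arbitrary finite-gap potentials, with data $L_i,M_i,R_i,F_i,\Gamma_i,g_i$. Let $c\in k$, and let $w_0,\dots,w_n\in k^*$ have sum zero. Put
$$
X=\Big\{\sum w_iE_i=c\Big\}\subset\Gamma_0\times\dots\times\Gamma_n .
$$
We use $x_1,\dots,x_n$ as coordinates on the hyperplane $\Pi=\{x_0+\dots+x_n=0\}$.

\begin{theo}\label{coupling}
There is a commutative ring $B\subset D_n$ of rank one with constant symbols, elliptic if $n=2$, with the following properties.

i) The variety $X$ is integral, and $B$ is isomorphic to a subring of $k[X]$ with field of fractions $k(X)$. This subring depends only on $F_i$, $w_i$ and $c$. If $\psi_i$ is a common eigenfunction of $R_i$ at $p_i\in\Gamma_i$, and $(p_0,\dots,p_n)\in X$, then $\prod\psi_i(x_i)|_\Pi$ is a common eigenfunction of $B$ at this point.

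ii) The coefficients of the operators in $B$ are polynomials over $k$ in the functions $u_i^{(l)}(x_i)|_\Pi$. Their linear span contains every $u_i(x_i)|_\Pi$. Different collections of potentials with the same $F_i$ give different subrings of $D_n$.

iii) Let $k=\dc$, and let all $\Gamma_i$ be smooth with $g_i\ge2$. Then $X$ is of general type and is not birational to a product of two varieties of positive dimension. If $n=2$, then $B$ is finitely generated, normal and maximal commutative.
\end{theo}

\begin{proof}
Let $A=R_0\otimes\dots\otimes R_n$, where $R_i$ acts in the variable $x_i$. This ring is elliptic. Put
$$
L=\sum w_iL_i-c,\qquad s=\sum x_i,\qquad f=\prod\xi_i^{2g_i}.
$$
Then $v=(1,\dots,1)$ and $q(v)=\sum w_i=0$. Condition \eqref{regular} holds by \eqref{onedim}. Let $B$ be the ring given by theorem \ref{null}.

i) The ring $k[X]=A/LA$ is obtained from the polynomial ring $k[E_0,\dots,E_n]/(\sum w_iE_i-c)$ by adjoining square roots of the $F_i(E_i)$. Any $n$ of the $E_i$ are algebraically independent. So the $F_i(E_i)$ are pairwise coprime of odd degree, and no non-empty product of distinct ones is a square. Hence $k[X]$ is a domain of dimension $n$. Its quotient $\widehat A$ contains the algebraically independent elements $T_0,\dots,T_{n-1}$. So $\widehat A=k[X]$ and $\Quot B=k(X)$.

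Let $\kappa=(\kappa_0,\dots,\kappa_n)$ be the covector with light-cone coordinates $\sigma$, $\eta$ and $\tau=(c-q_0(\eta))/\sigma$. Then $\sum w_i\kappa_i^2=c$ and $\kappa_i\in\sigma+k[\eta,\sigma^{-1}]$. Therefore
$$
\psi=\prod\psi_{u_i}(x_i,\kappa_i)\in e^{\sigma s+\eta\cdot y}\big(1+\sigma^{-1}\co[\eta][[\sigma^{-1}]]\big).
$$
For $P\in A$ we have $P\psi=\lambda_P\psi$, where $\lambda_P\in k[\eta]((\sigma^{-1}))$ is obtained by the substitution
\begin{equation}\label{subst}
E_i=\kappa_i^2,\qquad\mu_i=\sqrt{F_i(\kappa_i^2)}.
\end{equation}
The ring $\Psi[\partial_t]$ acts on $e^{\sigma s+\eta\cdot y}\co[\eta]((\sigma^{-1}))$, and $L\psi=0$. So $\widehat P\psi=\lambda_P\psi$. Comparing the highest powers of $\sigma$, we get $\deg\widehat P=\deg_\sigma\lambda_P$. By \eqref{degzero},
\begin{equation}\label{bounded}
B\simeq\{\lambda\in k[X]\mid\text{the expansion \eqref{subst} of $\lambda$ has no positive powers of $\sigma$}\}.
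\end{equation}
This description does not involve the potentials. The statement on eigenfunctions is remark \ref{eigen}.

ii) The coefficients of $A$ are differential polynomials in the $u_i$, and the reduction in lemma \ref{reduce} preserves this property.

Let $\kappa^0$ be the value of $\kappa$ for $c=0$, that is, the generic point of the cone $q=0$. Let $P\in B$ have order $d$ and full symbol $p+P_1+P_2+\dots$, written in $\xi_0,\dots,\xi_n$. Apply \eqref{leibniz} to $P\psi=\lambda\psi$ and expand in homogeneous components in $(\sigma,\eta)$. Degree $d-1$ shows that $P_1$ is constant. Degree $d-2$ gives
\begin{equation}\label{second}
P_2(x,\kappa^0)=-\frac12\sum_i u_i(x_i)\,\frac{(\partial p/\partial\xi_i)(\kappa^0)}{\kappa_i^0}+(\text{terms independent of }x).
\end{equation}

Suppose that constants $\gamma_i$ satisfy $\sum\gamma_i(\partial p/\partial\xi_i)(\kappa^0)/\kappa_i^0=0$ for all $p\in\gr B$. These $p$ are functions on $k^{n+1}/kv$, and $n$ of them are algebraically independent. The point $\kappa^0$ projects to a generic point of this space. So the vector $(\gamma_i/\kappa_i^0)$ is proportional to $v$. As $\kappa^0$ is not proportional to a constant vector, all $\gamma_i$ vanish.

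By \eqref{second}, each $u_i(x_i)$ is therefore a linear combination of $1$ and of coefficients of operators from $B$. For the same reason, if two collections $u_i,\tilde u_i$ give the same ring, then each $u_i-\tilde u_i$ is a constant $a_i$. If they have the same $F_i$, then $F_i(E+a_i)=F_i(E)$, so $a_i=0$.

iii) The variety $X$ is finite over $\Gamma_1\times\dots\times\Gamma_n$, so it is of general type. Suppose that it is birational to $Y_1\times Y_2$, with $Y_1,Y_2$ smooth, projective and of positive dimension. The projection to the completed curve $\bar\Gamma_i$, embedded in its Jacobian, is then a morphism of the form $\phi_1(y_1)+\phi_2(y_2)$. If both summands were non-constant, $\bar\Gamma_i$ would be invariant under infinitely many translations. This is impossible for $g_i\ge2$.

So each $E_i$ is a function on one of the two factors. Both factors occur, because the $E_i$ generate a field of transcendence degree $n$. The equation of $X$ then forces $\sum_{i\in I}w_iE_i$ to be constant for a proper non-empty subset $I$. This contradicts the independence of any $n$ of the $E_i$.

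Finally, $X$ is a divisor in a smooth variety. It can be singular only at the finitely many points where all $dE_i$ vanish, so it is normal. By \eqref{degzero}, $B$ is the intersection of $k[X]$ with a valuation ring, so $B$ is normal too. For $n=2$ lemma \ref{rank} completes the proof.
\end{proof}

\begin{nt}
Changes of variables, conjugations and Darboux transformations preserve the field of fractions. So in case iii) none of them turns $B$ into a tensor product of rings in fewer variables. By i) and ii), the KdV flows of the $u_i$ move $B$ in an isospectral family of dimension $\sum g_i$. Translations account for only $n$ of these parameters.
\end{nt}

\begin{nt}
The restriction to $n=2$ in the ellipticity statement is necessary. Suppose that $1$ and the $u_i(x_i)$ are linearly independent on $\Pi$. Then by \eqref{second} each $(\partial p/\partial\xi_i)/\kappa_i^0$ is a polynomial in $\tau,\eta$. Also $\tau\kappa_i^0$ is a polynomial congruent to $-q_0(\eta)$ modulo $\tau$. So $dp$ vanishes on the cone $\tau=q_0(\eta)=0$, which is non-zero for $n\ge3$. By Euler's identity all symbols of positive degree vanish there.
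\end{nt}

\subsection{The number of directions}

Let $k=\dc$ and $n=2$. Let $\Lambda$ be the field of series $\sum_{j\le j_0}\lambda_j$, where $\lambda_j\in\dc(\xi_1,\xi_2)$ is homogeneous of degree $j$. Take pairwise non-proportional linear forms $\alpha_1,\dots,\alpha_N$ in $x$, meromorphic functions $u_1,\dots,u_N$ on $\dc$, and series $\kappa_1,\dots,\kappa_N\in\Lambda$ of degree one. Consider the formal function
\begin{equation}\label{product}
\psi=e^{\xi\cdot x}\prod_{i=1}^N e^{-\kappa_i\alpha_i(x)}\,\psi_{u_i}(\alpha_i(x),\kappa_i).
\end{equation}
Only its logarithmic derivatives matter, so the base points of the integrals are irrelevant. By \eqref{kappa}, the eigenfunction in theorem \ref{coupling} has this form with $N=3$.

\begin{theo}\label{bound}
Assume that each $u_i$ has a pole $a_i$ with leading term $6(x-a_i)^{-2}$. Assume that for $i\ne j$ the functions $u_l(\alpha_l(x))$, $l\ne i,j$, are regular at the point $\alpha_i=a_i$, $\alpha_j=a_j$. Let \eqref{product} be an eigenfunction, with eigenvalues in $\Lambda$, of two PDOs of positive order with locally analytic coefficients and coprime constant symbols.

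Then $N\le3$. If $N=3$, the leading terms $\kappa_i^0$ of the $\kappa_i$ are quadratic forms divided by a common linear form, and $\sum w_i(\kappa_i^0)^2=0$ for some non-zero constants $w_i$.
\end{theo}

\begin{nt}
Every smooth spectral curve of genus $g\ge2$ has a potential with such a pole. Take the line bundle $\co(Z+\infty)$, where $Z$ is a general effective divisor of degree $g-2$. It gives a point of the Sato Grassmannian in the stratum of the partition $(2,1)$. Its tau function has a zero of order three by \cite[Prop.\ 8.6]{SW}, which gives the leading term $6x^{-2}$. The condition at the crossings holds after generic translations of the $u_i$.

Thus there is no analogue of theorem \ref{coupling} in the plane, with an eigenfunction \eqref{product} for all potentials with the given curves, for four or more smooth curves of genus at least two.
\end{nt}

\begin{proof}
Put $r_i=1/\kappa_i^0$, and let $\nabla_i$ be the derivative in $\xi$ in the direction $\alpha_i$. Let $P$ be either of the two operators, with order $d$, symbol $p$ and eigenvalue $\lambda$.

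\smallskip
\emph{Step 1. Terms of top weight.}
The component of degree $d-j$ of \eqref{leibniz} expresses $P_j$ through the $P_{j'}$ with $j'<j$. A monomial of weight $w$ in $e^{-\varphi}\partial^\gamma e^\varphi$ has a coefficient of degree at most $|\gamma|-w$ in $\xi$. By induction, $P_j$ is a differential polynomial in $u_1,\dots,u_N$ of weight at most $j$, with coefficients in $\dc(\xi)$. Its part $P_j^{\rm top}$ of weight $j$ is given by the same recursion, with $\kappa_i$ replaced by $\kappa_i^0$ and $\lambda$ by $p$. In particular,
$$
P_1^{\rm top}=0,\qquad P_2^{\rm top}=-\frac12\sum_iu_i\,r_i\nabla_ip .
$$
For $i\ne j$, four times the coefficient of $u_iu_j$ in $P_4^{\rm top}$ equals
\begin{multline}\label{cross}
r_j\nabla_j(r_i\nabla_ip)+r_i\nabla_i(r_j\nabla_jp)-r_ir_j\nabla_i\nabla_jp\\
=r_j\nabla_j(r_i\nabla_ip)+r_i(\nabla_ir_j)\nabla_jp .
\end{multline}
The $P_j$ thus extend meromorphically to all $x\in\dc^2$. They remain polynomial in $\xi$, and zero for $j>d$.

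\smallskip
\emph{Step 2. One polar line.}
Fix $i$ and choose affine coordinates with $x_1=\alpha_i(x)-a_i$. At a general point of the line $x_1=0$, let $b_j(\xi)$ be the coefficient of $x_1^{-j}$ in $P_j$. It is a polynomial. It is obtained by substituting $u_i=6x_1^{-2}$ and $u_l=0$, $l\ne i$, in $P_j^{\rm top}$. In particular, $r_i\nabla_ip$ is a polynomial.

The potential $6x^{-2}$ has the eigenfunction $e^{\kappa x}(1-3/(\kappa x)+3/(\kappa x)^2)$. So the operator $\sum_{j\le d}x_1^{-j}b_j(\partial)$ has the eigenfunction
$$
e^{\xi\cdot x}\big(1-3r_i/x_1+3r_i^2/x_1^2\big)
$$
with eigenvalue $p$. One of the two symbols is not divisible by $\xi_2$. Take this one, set $\xi_2=1$, and apply lemma \ref{technical} below. We get
$$
r_i=\nabla_ih_i/h_i,
$$
where $h_i$ is a binary form of degree one or two, none of whose linear factors is killed by $\nabla_i$.

\smallskip
\emph{Step 3. Two polar lines.}
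Expand $P_4$ at the point $\alpha_i=a_i$, $\alpha_j=a_j$. The only monomial of weight at most four with poles on both lines is $u_iu_j$. Hence \eqref{cross} is a polynomial.

Consider a line in the $\xi$-plane on which $h_i$ vanishes. Then $r_i$ has a pole on it, so $\nabla_ip$ vanishes on it. Choose $p$ that does not vanish on this line. By Euler's identity $\nabla_jp$ does not vanish there. Since $r_j\nabla_jp$ is a polynomial, $r_j$ is regular there. Now \eqref{cross} gives
\begin{equation}\label{vanish}
\nabla_ir_j=0\quad\text{on the lines }h_i=0\qquad(i\ne j).
\end{equation}

\smallskip
\emph{Step 4. Orthogonality.}
Let $N\ge3$. If $h_j$ were a power of a linear form $\ell$, then \eqref{vanish} would give $\nabla_i\ell=0$ for two independent directions $\alpha_i$. So every $h_j$ is a quadratic form with distinct roots.

Fix $i\ne j$ and choose coordinates with $h_j=\xi_1\xi_2$. Let $\alpha_j=(a,b)$ and $\alpha_i=(a',b')$. Here $ab\ne0$, and
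$$
r_j=\frac a{\xi_1}+\frac b{\xi_2},\qquad
\nabla_ir_j=-\frac{bb'\xi_1^2+aa'\xi_2^2}{\xi_1^2\xi_2^2}.
$$
By \eqref{vanish}, $h_i$ is proportional to $bb'\xi_1^2+aa'\xi_2^2$. So $h_i$ and $h_j$ are orthogonal with respect to the discriminant, which is a quadratic form on the three-dimensional space of binary quadrics. The $h_i$ are pairwise orthogonal and non-isotropic. Hence $N\le3$.

The same formula shows that $\nabla_ih_i$ is proportional to $\nabla_jh_j=b\xi_1+a\xi_2$. So the functions $\kappa_i^0=h_i/\nabla_ih_i$ have a common linear denominator. Up to scaling and a change of coordinates, an orthogonal triple is $2\xi_1\xi_2$, $\xi_1^2-\xi_2^2$, $\xi_1^2+\xi_2^2$. It satisfies the required quadratic relation.
\end{proof}

\begin{lemma}\label{technical}
Let $0\ne r\in\dc(z)$, and let $b_0,\dots,b_d$ be polynomials with $p=b_0$ non-constant. Assume that $e^{zx}(1-3r/x+3r^2/x^2)$ is an eigenfunction of $\sum x^{-j}b_j(\partial_x)$ with eigenvalue $p(z)$.

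Then $r=h'/h$ for a polynomial $h$ of degree one or two.
\end{lemma}

\begin{proof}
Put $\partial=d/dz$ and $K=\partial^2-3r\partial+3r^2$. Pseudo-differential operators in $z$ act on $e^{zx}\dc(z)((x^{-1}))$. They commute with operators in $x$ and are determined by their value on $e^{zx}$. Our eigenfunction is $K\partial^{-2}e^{zx}$. So the assumption reads
$$
K^{-1}pK=\partial^{-2}\Big(\sum b_j(z)\partial^{-j}\Big)\partial^2 .
$$
The right side is a finite sum of powers of $\partial$ with polynomial coefficients. Hence its negative part is a finite sum of terms $g\,\partial^{-1}\tilde g$ with polynomials $g,\tilde g$.

On a small disc take a basis $y_1,y_2$ of $\ker K$, with Wronskian $W$. Then $y_1^*=-y_2/W$ and $y_2^*=y_1/W$ form a basis of the kernel of the adjoint $K^*$, and $K^{-1}=\sum y_i\partial^{-1}y_i^*$. So the negative part of the left side is
$$
\sum_i y_i\,\partial^{-1}K^*(py_i^*).
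$$
The map $g\otimes\tilde g\mapsto g\,\partial^{-1}\tilde g$ is injective on tensors of analytic functions, by Taylor's formula. Therefore $y_1,y_2$ are polynomials, provided that the two functions $K^*(py_i^*)$ are linearly independent.

If they are dependent, then $\ker K^*=\langle y^*,py^*\rangle$ for some $y^*$. In this case no non-zero element of $\ker K^*$ stays in $\ker K^*$ after multiplication by $p^2$. So the argument applies to the square of the given operator. In both cases $\ker K$ consists of polynomials.

Thus $W$ is a polynomial, and $3r=W'/W$. So $r=\sum_a\rho_a/(z-a)$, where the $3\rho_a$ are positive integers. The two vanishing orders of solutions at $a$ are the roots of
$$
m(m-1)-3\rho m+3\rho^2=0
$$
with $\rho=\rho_a$. Their product $3\rho_a^2$ is an integer, so $\rho_a$ is an integer. The degree of a polynomial solution satisfies the same equation with $\rho=\sum\rho_a$. Its discriminant $1+6\rho-3\rho^2$ is therefore non-negative, and $\sum\rho_a\le2$.
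\end{proof}

\section{Examples}

\begin{ex}\label{smooth}
Let $k=\dr$. Take Lam\'e potentials $u_i=g_i(g_i+1)\wp_i(x+\omega_i)$, where $\wp_i$ has the real period $1$ and a purely imaginary period $2\omega_i$. They are real-analytic on $\dr$, and their spectral curves are smooth of genus $g_i$ (see \cite{DMN}). Any other smooth real finite-gap potentials of period $1$ can be used.

By theorem \ref{coupling}, $B$ consists of operators with real-analytic coefficients on the torus $\dr^n/\mathbb Z^n$. Its generic common eigenfunctions are Bloch functions parametrised by the algebraic variety $X$. If all $g_i\ge2$, this variety is not birational to a product.

For $n=2$, take $P,Q\in B$ of the same order with coprime symbols. Then $P^2+Q^2$ is a scalar periodic operator with a positive definite symbol. It has Bloch functions on the algebraic surface $X$ at all energies simultaneously.
\end{ex}

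\begin{ex}\label{five}
Let $n=2$, $(w_0,w_1,w_2)=(-2,1,1)$ and $c=0$. Let $u_i=2\wp_i(x_i-a_i)$, where the $a_i$ are generic and $(\wp_i')^2=4\wp_i^3-\gamma_i\wp_i-\gamma_i'$. Then
$$
M_i=\partial_i^3-\tfrac32u_i\partial_i-\tfrac34u_i',\qquad
\mu_i=\kappa_i^3-\frac{\gamma_i}{8\kappa_i}+O(\kappa_i^{-3}).
$$
Assume that $\gamma_1=\gamma_2$, and consider the function
$$
\lambda=(7E_1+5E_2)\mu_1-(5E_1+7E_2)\mu_2-20(E_1-E_2)\mu_0 .
$$
Put $\kappa_{1,2}=m\pm\delta$ and $\kappa_0=m\sqrt{1+\delta^2/m^2}$. As $\sigma\to\infty$ we have $m\to\infty$ with $\delta$ bounded, and
$$
\lambda=(70+10-80)\,m^4\delta+(140-20-120)\,m^2\delta^3+O(1)=O(1).
$$
So $\lambda$ belongs to $B$ by \eqref{bounded}. Write $\partial_\pm=\partial_1\pm\partial_2$ on $\Pi$. Solving \eqref{leibniz} term by term, one finds that $-16\lambda$ corresponds to the operator
\begin{align*}
&3\partial_-^5-10\partial_-^3\partial_+^2-5\partial_-\partial_+^4-16(\gamma_1+5\gamma_0)\partial_-\\
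&\quad+10\big[u_1(3\partial_-^2+2\partial_-\partial_++\partial_+^2)-u_2(3\partial_-^2-2\partial_-\partial_++\partial_+^2)+8u_0\partial_-\partial_+\big]\partial_+\\
&\quad+20\big[u_1'(2\partial_-+\partial_+)+u_2'(2\partial_--\partial_+)-4u_0'\partial_-\big]\partial_+\\
&\quad+60(u_1-u_2)(u_1+u_2-2u_0)\,\partial_+ .
\end{align*}
Here $u_0$ and $u_0'$ are evaluated at $x_0=-x_1-x_2$. This operator lies in an elliptic commutative ring of rank one, although the three elliptic curves need not be isogenous.

In the rational case $\gamma_i=\gamma_i'=0$ its eigenfunction is
$$
e^{\xi_1x_1+\xi_2x_2}\prod_{i=0}^2\Big(1-\frac1{\kappa_i(x_i-a_i)}\Big),
$$
with $\kappa_0$ given by \eqref{kappa} and $\kappa_a=\kappa_0+\xi_a$. The poles form a triangle. For a Schr\"odinger operator this is excluded by the locus conditions of \cite{CFV}, which force two polar lines meeting at a double point to be orthogonal.
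\end{ex}

\begin{ex}
Theorem \ref{null} also applies to Calogero--Moser rings. Let $A$ be the ring attached to a Coxeter arrangement in $\dc^3$ with invariant non-negative integer multiplicities $m_\alpha$ \cite{CV,CFV}, expanded at a generic point. The algebra $\gr A$ consists of the quasi-invariants. So it contains the invariants of the group and the ideal generated by $\prod(\alpha,\xi)^{2m_\alpha}$.

Hence every energy and every null covector outside the mirrors give an elliptic ring of rank one in two variables. Its coefficients are rational, with poles on a plane section of the arrangement. In particular, this applies to $A_3$, $B_3$ and $H_3$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BK} Yu.~Berest, A.~Kasman, \emph{$D$-modules and Darboux transformations}, Lett. Math. Phys. 43 (1998), 279--294.

\bibitem{BEG} A.~Braverman, P.~Etingof, D.~Gaitsgory, \emph{Quantum integrable systems and differential Galois theory}, Transform. Groups 2 (1997), 31--56.

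\bibitem{BC} J.~L.~Burchnall, T.~W.~Chaundy, \emph{Commutative ordinary differential operators}, Proc. London Math. Soc. (2) 21 (1923), 420--440.

\bibitem{Ch} O.~Chalykh, \emph{Algebro-geometric Schr\"odinger operators in many dimensions}, Phil. Trans. R. Soc. A 366 (2008), 947--971.

\bibitem{CEO} O.~Chalykh, P.~Etingof, A.~Oblomkov, \emph{Generalized Lam\'e operators}, Comm. Math. Phys. 239 (2003), 115--153.

\bibitem{CFV} O.~Chalykh, M.~Feigin, A.~Veselov, \emph{Multidimensional Baker--Akhiezer functions and Huygens' principle}, Comm. Math. Phys. 206 (1999), 533--566.

\bibitem{CV} O.~Chalykh, A.~Veselov, \emph{Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. 126 (1990), 597--611.

\bibitem{DKN} B.~Dubrovin, I.~Krichever, S.~Novikov, \emph{The Schr\"odinger equation in a periodic field and Riemann surfaces}, Soviet Math. Dokl. 17 (1976), 947--951.

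\bibitem{DMN} B.~Dubrovin, V.~Matveev, S.~Novikov, \emph{Non-linear equations of Korteweg--de Vries type, finite-zone linear operators, and Abelian varieties}, Russian Math. Surveys 31:1 (1976), 59--146.

\bibitem{EFMV} P.~Etingof, G.~Felder, X.~Ma, A.~Veselov, \emph{On elliptic Calogero--Moser systems for complex crystallographic reflection groups}, J. Algebra 329 (2011), 107--129.

\bibitem{FKT} J.~Feldman, H.~Kn\"orrer, E.~Trubowitz, \emph{There is no two dimensional analogue of Lam\'e's equation}, Math. Ann. 294 (1992), 295--324.

\bibitem{KP} A.~Kasman, E.~Previato, \emph{Commutative partial differential operators}, Physica D 152--153 (2001), 66--77.

\bibitem{Kr} I.~Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys 32:6 (1977), 185--213.

\bibitem{KuZ} Vik.~S.~Kulikov, A.~Zheglov, \emph{Amazing examples of nonrational smooth spectral surfaces}, arXiv:1710.05991.

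\bibitem{KOZ} H.~Kurke, D.~Osipov, A.~Zheglov, \emph{Commuting differential operators and higher-dimensional algebraic varieties}, Selecta Math. 20 (2014), 1159--1195.

\bibitem{KZ} H.~Kurke, A.~Zheglov, \emph{Geometric properties of commutative subalgebras of partial differential operators}, Sb. Math. 206 (2015); arXiv:1405.5114.

\bibitem{Mi} A.~E.~Mironov, \emph{Commutative rings of differential operators corresponding to multidimensional algebraic varieties}, arXiv:math-ph/0211006.

\bibitem{Na} A.~Nakayashiki, \emph{Structure of Baker--Akhiezer modules of principally polarized Abelian varieties, commuting partial differential operators and associated integrable systems}, Duke Math. J. 62 (1991), 315--358.

\bibitem{Pa} A.~N.~Parshin, \emph{On a ring of formal pseudo-differential operators}, Proc. Steklov Inst. Math. 224 (1999), 266--280.

\bibitem{SW} G.~Segal, G.~Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985), 5--65.

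\bibitem{Wi} G.~Wilson, \emph{Bispectral commutative ordinary differential operators}, J. reine angew. Math. 442 (1993), 177--204.

\bibitem{Zh} A.~Zheglov, \emph{On rings of commuting partial differential operators}, arXiv:1106.0765.

\end{thebibliography}

\end{document}
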